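# Covariance Selection in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite graph. By Dempster's covariance selection theorem, every positive-definite matrix agrees, on the diagonal and on the edges of $G$, with exactly one positive-definite matrix whose inverse vanishes on the non-edges. We ask whether this remains true when each vertex carries infinitely many Gaussian variables, so that the entries are operators and no determinant is available. The answer is known to be positive for chordal graphs. We determine all the graphs for which it is positive. They are obtained by gluing, along cliques, complete graphs and certain enlargements of the four-cycle. For every other graph, including all longer cycles, a solution can fail to exist. The same graphs characterize when the maximum-determinant completion of a block matrix stays well conditioned as the blocks grow. We also exhibit two distinct Gaussian processes that are Markov with respect to the same graph and have the same covariance on it. Finally, we show that Dempster's theorem holds for every graph when the prescribed correlation operators are compact.

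**AMS Subject Classification:** 62H22, 47A20 (Primary), 15A83, 62R10, 05C75 (Secondary)

## 1 Introduction

This article concerns the problem of fitting a Gaussian graphical model whose vertices carry *infinitely many* random variables. Such a vertex may be a random function, a component of a time series, or the restriction of a random field to a region. We would like to know whether the covariances within vertices and along edges determine one and only one model, as they do for random vectors.

Let $G$ be a graph on $\{1,\dots,p\}$ and $S$ a positive-definite $p\times p$ matrix. Dempster (1972) showed that there is a unique positive-definite $\Sigma$ such that

$$\Sigma_{ij}=S_{ij}\ \text{ if } i=j \text{ or } ij \text{ is an edge},\qquad (\Sigma^{-1})_{ij}=0\ \text{ otherwise}.\tag{1}$$

It maximizes the determinant among the completions of the prescribed entries. When $S$ is a sample covariance, it is the maximum likelihood estimator in the graphical model.

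To formulate (1) for processes, we use an idea of Waghmare and Panaretos (2023). They partition the index set into finitely many pieces and form the matrix of correlation operators between the pieces. Conditional independence, expressed by a separation equation for the covariance kernel, then corresponds to zero entries in the inverse of this matrix. Their purpose is to read off the graph from a given covariance. We go in the opposite direction and construct a covariance from a given graph. The problem becomes (1) for a finite matrix of bounded operators.

The usual proof is now unavailable, since these operators have neither a determinant nor a trace. For chordal graphs this does not matter, because the solution has a closed form. One might therefore expect the theorem to hold either for all graphs or only for chordal ones. Neither is the case: it holds for the cycle of length four and fails for the cycle of length five.

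The main contribution of the article is a complete description of the graphs for which Dempster's theorem holds for operator matrices (Theorem 3.3). The description has a finite-dimensional counterpart. Outside the class, the maximum-determinant completion of a well-conditioned matrix with $m\times m$ blocks can have condition number growing as a power of $m$ (Theorem 4.3). We also show that uniqueness can fail (Theorem 4.4), and that neither failure occurs for compact correlations (Theorem 5.2).

### 1.1 Background and Related Work

The finite-dimensional theory is due to Dempster (1972), Grone et al. (1984) and Speed and Kiiveri (1986). Dym and Gohberg (1981) solved (1) explicitly for band patterns. The explicit solution extends to operator entries and chordal patterns; see Gohberg, Kaashoek and Woerdeman (1989), Johnson and Lundquist (1992), and Bakonyi and Woerdeman (2011). For kernels, Waghmare and Panaretos (2022, 2024) construct the corresponding *canonical completion* on domains of band or junction-tree type.

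For non-chordal graphs, the variational argument carries over when a substitute for the determinant exists. This is so when the correlation operators are Hilbert–Schmidt, the setting of the functional graphical lasso of Waghmare, Masak and Panaretos (2023). It is also so for stationary time series, where one can argue frequency by frequency in the framework of Dahlhaus (2000). Neither case covers, for example, the nonstationary graphical models of Basu and Subba Rao (2023), whose covariances are bounded and boundedly invertible operator matrices. To our knowledge, the general problem has been open for every non-chordal graph.

A different question is whether a partially specified operator matrix has any positive completion. It is studied by Paulsen, Power and Smith (1989) and, recently, by Kakariadis et al. (2026) and Dor-On and Russell (2026). In our problem a strictly positive completion is given from the start.

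Our counterexamples draw on the fact that, in infinite dimensions, the identity is a sum of commutators or of square-zero operators (Halmos 1954; Pearcy and Topping 1967). We pass to finite dimensions by conjugating with exponential weights, a device of Combes and Thomas (1973). Orthogonal representations of sparsity patterns were used by Agler et al. (1988) to study extreme rays. Our combinatorial argument is of the same kind as the decomposition theorems of Laurent (2001) for graphs of sparsity order two.

### 1.2 Outline of the article

Section 2 fixes notation and recalls the passage from processes to operator matrices. Section 3 states the characterization. Section 4 explains how existence and uniqueness fail. Section 5 draws the consequences for Gaussian processes and treats compact correlations. The proofs are in Section 6.

## 2 Preliminaries and Notation

### 2.1 Graphs

Graphs are finite and simple, with vertex set $V=\{1,\dots,p\}$. A *non-edge* is a pair of distinct non-adjacent vertices. The non-edges form the complement $\bar G$. We write $K_n$, $P_n$ and $C_n$ for the complete graph, path and cycle on $n$ vertices, and $+$ for disjoint union.

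Suppose $V=W_1\cup W_2$, the set $W_1\cap W_2$ is a possibly empty clique, and no edge joins $W_1\setminus W_2$ to $W_2\setminus W_1$. We then say that $G$ is obtained by *gluing* the induced subgraphs on $W_1$ and $W_2$. A graph is *chordal* if it has no induced $C_n$ with $n\ge4$. Every chordal graph is obtained from complete graphs by repeated gluing (Dirac 1961).

### 2.2 Operator Matrices

Hilbert spaces are real and separable, and operators are bounded. An operator $A$ on $H_1\oplus\dots\oplus H_p$ is a matrix $[A_{ij}]$ of operators. We write $\operatorname{dg}A$ for its diagonal part, $A_{\bar G}$ for the matrix retaining only the entries at non-edges, and $A_G=A-A_{\bar G}$. For $a,b\subset V$, the corresponding submatrix is $A_{ab}$.

We write $A\gg0$ if $A$ is self-adjoint and $A\succeq cI$ for some $c>0$. Every positive $p\times p$ operator matrix satisfies $A\preceq p\operatorname{dg}A$.

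Let $a,b,C$ partition $V$ and let $\Sigma\gg0$. The restriction of $\Sigma^{-1}$ to $a\cup b$ is the inverse of the Schur complement of $\Sigma_{CC}$. Hence

$$(\Sigma^{-1})_{ab}=0\iff \Sigma_{ab}=\Sigma_{aC}\Sigma_{CC}^{-1}\Sigma_{Cb}.\tag{2}$$

### 2.3 Gaussian Processes at Finite Resolution

Let $X$ be a centred Gaussian process on $U=U_1\sqcup\dots\sqcup U_p$ with covariance $K$. Let $H_i$ be the closed linear span of $\{X_u:u\in U_i\}$, assumed separable. It is isometric to the reproducing kernel Hilbert space of $K$ restricted to $U_i\times U_i$. The *correlation operator matrix* $R$ is the self-adjoint operator on $\bigoplus_iH_i$ defined by

$$\langle f,Rf\rangle=\mathbb E(f_1+\dots+f_p)^2 .$$

Thus $R_{ii}=I$, and $\langle X_u,R_{ij}X_v\rangle=K(u,v)$ for $u\in U_i$, $v\in U_j$. We call $K$ *nondegenerate* if $R\gg0$.

For nondegenerate $K$, Schur complements of $R$ are conditional covariances. Write $W=\bigcup_{k\in C}U_k$. The right side of (2), with $\Sigma=R$, then says that

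$$K(u,v)=\langle K(u,\cdot),K(\cdot,v)\rangle_{\mathcal H(K|_{W\times W})}\qquad\Big(u\in \bigcup_{i\in a}U_i,\ v\in\bigcup_{j\in b}U_j\Big).$$

This is the separation equation of Waghmare and Panaretos (2023), and (2) is their inverse zero characterization. In particular, the pieces $X|_{U_i}$ have the global Markov property for $G$ if and only if $(R^{-1})_{\bar G}=0$.

## 3 Covariance Selection for Operator Matrices

### 3.1 The Selection Problem

**Definition 3.1.** An operator matrix $\Sigma\gg0$ is *Markov* for $G$ if $(\Sigma^{-1})_{\bar G}=0$. A *selection* for $S\gg0$ is a Markov $\Sigma$ with $\Sigma_G=S_G$.

When the $H_i$ are finite-dimensional, every $S\gg0$ has exactly one selection. This is Dempster's theorem, applied after replacing each vertex by a clique. The selection problem is unchanged by invertible block-diagonal congruences, so it does not matter whether we work with covariances or correlations.

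### 3.2 The Characterization

**Definition 3.2.** A graph is *basic* if its vertices can be partitioned into possibly empty sets $V_0,\dots,V_4$ such that the non-edges are exactly the pairs between $V_1$ and $V_3$ and the pairs between $V_2$ and $V_4$. Let $\mathcal D$ be the smallest class that contains the basic graphs and is closed under gluing.

A basic graph is thus a four-cycle whose vertices have been replaced by cliques, together with a clique $V_0$ adjacent to everything. The class $\mathcal D$ contains all chordal graphs, all graphs on at most four vertices, all graphs with at most two non-edges, and all ladders.

By an *obstruction* we mean a cycle $C_n$ with $n\ge5$, or the complement of one of

$$K_2+K_2+K_2,\qquad K_2+K_3,\qquad K_2+P_4,\qquad P_6,\qquad C_6 .$$

The first two complements are the octahedron and $K_{2,3}$. The last is the triangular prism.

**Theorem 3.3.** *For a finite graph $G$, the following statements are equivalent.*

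- **(A)** *For all Hilbert spaces $H_1,\dots,H_p$, every $S\gg0$ has exactly one selection.*
- **(B)** *For all Hilbert spaces $H_1,\dots,H_p$, every $S\gg0$ has at least one selection.*
- **(C)** *For every $\varepsilon\in(0,1]$ there is $c=c(G,\varepsilon)>0$ with the following property. Whenever the $H_i$ are finite-dimensional and $\varepsilon I\preceq S\preceq\varepsilon^{-1}I$, the selection for $S$ satisfies $\Sigma\succeq cI$.*
- **(D)** *$G\in\mathcal D$.*
- **(E)** *No induced subgraph of $G$ is an obstruction.*

Statement (C) concerns ordinary matrices. In a graphical model with $m$ attributes per vertex (Kolar, Liu and Xing 2014), it asks whether a well-conditioned sample covariance always yields a well-conditioned maximum likelihood estimator, uniformly in $m$.

The four-cycle is special for the following reason. Its non-edges form two off-diagonal $2\times2$ operator matrices. Extracting the off-diagonal part of a $2\times2$ operator matrix does not increase the norm, and a self-adjoint off-diagonal part has symmetric spectrum. These two facts can take the place of the trace.

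## 4 Failure of Covariance Selection

### 4.1 Paradoxical Graphs

Let $H$ be an infinite-dimensional Hilbert space.

**Definition 4.1.** A graph $G$ is *paradoxical* if there are operators $T_1,\dots,T_p$ on $H$ and a self-adjoint operator matrix $\delta=\delta_{\bar G}$ on $H^p$ such that

$$T_i^*T_j=0\ \text{ for every non-edge } ij,\qquad\qquad \sum_{i,j}T_i\delta_{ij}T_j^*=I.\tag{3}$$

In finite dimensions (3) would be impossible, because every term of the sum would have trace zero.

**Proposition 4.2.** *Every graph with an induced obstruction is paradoxical.*

To see the relevance of (3), write $T=(T_1,\dots,T_p)$. The Markov covariance $(I+tT^*T)^{-1}$ collapses on the range of $T^*$ as $t\to\infty$. Adding a small multiple of $\delta$ repairs the collapse without changing any prescribed entry. The prescribed entries therefore give no warning of the degeneracy.

**Theorem 4.3.** *Let $G$ be paradoxical.*

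1. *There are $\varepsilon,\alpha,C>0$ such that, for infinitely many $m$, some matrix $S$ with $m\times m$ blocks satisfies $\varepsilon I\preceq S\preceq\varepsilon^{-1}I$ and has a selection with smallest eigenvalue at most $Cm^{-\alpha}$.*
2. *There is an operator matrix $S\gg0$ on $H^p$ that has no selection.*

The loss in the first part cannot be worse than polynomial. Indeed, $\operatorname{tr}(\Sigma^{-1}S)=pm$ for the selection $\Sigma$, so $\Sigma\succeq \varepsilon(pm)^{-1}I$.

### 4.2 Non-Uniqueness

**Theorem 4.4.** *For the octahedron, there are distinct Markov operator matrices $\Sigma,\Sigma'\gg0$ on $H^6$ with $\Sigma_G=\Sigma'_G$.*

The octahedron has three non-edges. By Theorem 3.3, no graph with fewer non-edges has this property.

**Remark 4.5.** Theorem 3.3 characterizes existence, and existence together with uniqueness. We do not characterize uniqueness alone. Also, selections are boundedly invertible by definition, and Theorem 4.3 does not exclude degenerate Markov completions. Theorem 4.4 is unaffected by this convention, since both of its solutions are nondegenerate.

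## 5 Covariance Selection for Gaussian Processes

### 5.1 Continuous Covariances

Let $\Omega\subset U\times U$ be the union of the sets $U_i\times U_j$ for which $i=j$ or $ij$ is an edge. A *selection* for a nondegenerate covariance $K$ is a nondegenerate covariance that equals $K$ on $\Omega$ and whose process has the global Markov property for $G$.

**Corollary 5.1.** *If $G\in\mathcal D$, every nondegenerate covariance has exactly one selection. If $G\notin\mathcal D$, there is a continuous nondegenerate covariance on $[0,1]$, partitioned into $p$ equal intervals, that has no selection. For the octahedron, there is such a covariance with two distinct continuous selections.*

### 5.2 Compact Correlations

In functional data analysis, the correlation operators between distinct vertices are often assumed compact. This assumption does not provide a determinant, but it is enough to restore Dempster's theorem.

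**Theorem 5.2.** *Let $G$ be any finite graph. Suppose that $S\gg0$, that $S_{ii}=I$ for all $i$, and that $S_{ij}$ is compact for every edge $ij$. Then $S$ has exactly one selection $\Sigma$, and $\Sigma-I$ is compact.*

No compactness is assumed at the non-edges, and uniqueness holds among all selections.

## 6 Appendix

### 6.1 The Characterization

*Proof of Theorem 3.3.* Lemma 6.3 shows that (D) implies (A) and (C). Clearly (A) implies (B). By Proposition 4.2 and Theorem 4.3, each of (B) and (C) implies (E). Lemma 6.4 shows that (E) implies (D). ∎

We use the following identity repeatedly. If $\Sigma,\Sigma'$ are Markov, with inverses $\Theta,\Theta'$, then

$$\big(\Theta'(\Sigma-\Sigma')\Theta\big)_{\bar G}=(\Theta'-\Theta)_{\bar G}=0.\tag{4}$$

#### 6.1.1 The Four-Cycle

Let $G=C_4$, with non-edges $13$ and $24$. Put $a=\{1,3\}$ and $b=\{2,4\}$. The inverse of a Markov matrix can be written as

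$$\Theta=D^{1/2}(I+N)D^{1/2},\qquad D=\operatorname{dg}\Theta,\qquad N_{aa}=0,\quad N_{bb}=0 .$$

Changing the sign of the $b$-coordinates shows that $I+N$ and $I-N$ are unitarily equivalent. Consequently $\|N\|\le1-c/C$ whenever $cI\preceq\Theta\preceq CI$.

**Lemma 6.1.** *Let $\Theta,\Theta'$ be inverses of Markov matrices for $C_4$, both lying between $cI$ and $CI$. The map $\mathcal L\delta=(\Theta'\delta\Theta)_{\bar G}$ is invertible on the space of all $\delta$ with $\delta=\delta_{\bar G}$. The norm of its inverse is bounded in terms of $c$ and $C$.*

*Proof.* Put $\gamma=D'^{1/2}\delta D^{1/2}$. The products $N'\gamma$ and $\gamma N$ have only $ab$ and $ba$ entries, so

$$\mathcal L\delta=D'^{1/2}\big(\gamma+(N'\gamma N)_{\bar G}\big)D^{1/2}.$$

The matrix $Z=N'\gamma N$ has only $aa$ and $bb$ entries. Hence $Z_{\bar G}=\frac12(Z-JZJ)$ with $J=\operatorname{diag}(I,I,-I,-I)$. It follows that $\|Z_{\bar G}\|\le(1-c/C)^2\|\gamma\|$, and a Neumann series gives the inverse. ∎

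**Lemma 6.2.** *Let $G=C_4$ and $\varepsilon I\preceq S\preceq\varepsilon^{-1}I$. Then $S$ has exactly one selection $\Sigma$, and $\|\Sigma^{-1}\|\le10\varepsilon^{-5}$.*

*Proof.* Uniqueness follows from (4) and Lemma 6.1.

*The bound.* Let $\Sigma$ be a selection, and let $D,N$ be as above for $\Theta=\Sigma^{-1}$. Put

$$\tilde S=D^{1/2}SD^{1/2},\qquad\tilde\Sigma=D^{1/2}\Sigma D^{1/2}=(I+N)^{-1},\qquad\gamma=\tilde S-\tilde\Sigma,$$

and $M=\operatorname{dg}\tilde S=\operatorname{dg}\tilde\Sigma$. Then $\gamma=\gamma_{\bar G}$ and $\varepsilon D\preceq M\preceq\varepsilon^{-1}D$. Also $\tilde S\succeq\varepsilon D\succeq\varepsilon^2M$, so

$$\varepsilon^2(I+N)M(I+N)\preceq(I+N)+(I+N)\gamma(I+N).$$

Write $g=\|\gamma\|=\max(\|\gamma_{aa}\|,\|\gamma_{bb}\|)$. Taking the $aa$ block gives

$$\varepsilon^2M_{aa}\preceq I+\gamma_{aa}+N_{ab}\gamma_{bb}N_{ba}\preceq(1+g)I+\gamma_{aa}.\tag{5}$$

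Moreover $-\gamma_{aa}\preceq\tilde\Sigma_{aa}\preceq2M_{aa}$. Substituting this into (5) yields

$$-(1+\varepsilon^2/2)\,\gamma_{aa}\preceq(1+g)I .$$

Since $\gamma_{aa}$ is an off-diagonal $2\times2$ matrix, it is unitarily equivalent to $-\gamma_{aa}$. Thus $(1+\varepsilon^2/2)\|\gamma_{aa}\|\le1+g$. The same holds for $b$, and therefore $g\le2\varepsilon^{-2}$.

Now (5) and its analogue for $b$ give $M\preceq\varepsilon^{-2}(1+2g)I\preceq5\varepsilon^{-4}I$. Hence $\Theta\preceq2D\preceq10\varepsilon^{-5}I$.

*Existence.* Put $S_t=(1-t)I+tS$, which obeys the same bounds as $S$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which $S_t$ has a selection. Then $0\in\mathcal T$.

The set $\mathcal T$ is open. To see this, apply the implicit function theorem to $(t,\delta)\mapsto((S_t+\delta)^{-1})_{\bar G}$, for self-adjoint $\delta=\delta_{\bar G}$. At a selection, the derivative in $\delta$ is $-\mathcal L$ with $\Theta'=\Theta$. This map commutes with taking adjoints and is invertible by Lemma 6.1.

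The set $\mathcal T$ is also closed. The selections $\Sigma_t$, $t\in\mathcal T$, lie between $\frac1{10}\varepsilon^5I$ and $4\varepsilon^{-1}I$. Write

$$\Sigma_t-\Sigma_s=(t-s)(S-I)_G+\delta,\qquad\delta=\delta_{\bar G}.$$

By (4) and Lemma 6.1, $\|\delta\|\le C_\varepsilon|t-s|$. So $t\mapsto\Sigma_t$ is Lipschitz on $\mathcal T$, and its limits are selections. We conclude that $\mathcal T=[0,1]$. ∎

#### 6.1.2 Gluing

**Lemma 6.3.** *If $G\in\mathcal D$ and $\varepsilon I\preceq S\preceq\varepsilon^{-1}I$, then $S$ has exactly one selection $\Sigma$, and $\|\Sigma^{-1}\|$ is bounded in terms of $G$ and $\varepsilon$.*

*Proof.* First let $G$ be basic. Merge each $V_k$ into one vertex $k$, whose Hilbert space may be zero. For a matrix $\Sigma$ agreeing with $S$ in row and column $0$, let $\Sigma^\circ$ denote the Schur complement of $\Sigma_{00}$. On $\{1,2,3,4\}$ we have $\Sigma^\circ-S^\circ=\Sigma-S$, and $(\Sigma^\circ)^{-1}$ is the restriction of $\Sigma^{-1}$.

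Thus $\Sigma$ is a selection for $S$ if and only if $\Sigma^\circ$ is a $C_4$-selection for $S^\circ$. Since $\varepsilon I\preceq S^\circ\preceq\varepsilon^{-1}I$, Lemma 6.2 applies. The bound follows from the factorization $\Sigma=L\operatorname{diag}(S_{00},\Sigma^\circ)L^*$, where $L$ is block triangular and $\|L^{-1}\|\le1+\varepsilon^{-2}$.

Next let $G$ be obtained by gluing graphs on $W_1,W_2$ for which the lemma holds. Put $C=W_1\cap W_2$, $a=W_1\setminus C$ and $b=W_2\setminus C$. If $\Sigma\gg0$ satisfies the equivalent conditions in (2), block inversion gives

$$\Sigma^{-1}=[\Sigma_{W_1W_1}^{-1}]+[\Sigma_{W_2W_2}^{-1}]-[\Sigma_{CC}^{-1}],\tag{6}$$

where brackets denote padding with zeros. As $C$ contains no non-edge, $\Sigma$ is Markov if and only if it satisfies (2) and its restrictions to $W_1$ and $W_2$ are Markov. This proves uniqueness.

For existence, take the selections on $W_1$ and $W_2$, which agree on $C$, and define $\Sigma_{ab}$ by (2). The Schur complement of $\Sigma_{CC}$ is then block diagonal with strictly positive blocks, so $\Sigma\gg0$. The bound follows from (6). ∎

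#### 6.1.3 Graphs without Obstructions

**Lemma 6.4.** *A graph with no induced obstruction belongs to $\mathcal D$.*

*Proof.* We use induction on $p$. Chordal graphs belong to $\mathcal D$, so assume that $G$ has an induced $C_4$. Choose a maximal set $W=V_0\cup\dots\cup V_4$ inducing a basic graph with $V_1,\dots,V_4$ nonempty. We may assume $W\neq V$.

*Step 1: the neighbours in $W$ of any vertex $v\notin W$ form a clique.* Otherwise, by symmetry, $v$ is adjacent to some $a\in V_1$ and $c\in V_3$. If $v$ had non-neighbours $b\in V_2$ and $d\in V_4$, the non-edges on $\{a,c,b,d,v\}$ would form $K_2+K_3$. So we may assume that $v$ is adjacent to all of $V_2$. Fix $b\in V_2$.

Suppose first that $v$ has no neighbour in $V_4$, and fix $d\in V_4$.

- A non-neighbour $a'\in V_1$ of $v$ would give the path of non-edges $a,c,a',v,d,b$, which is an induced $P_6$ in $\bar G$. The same applies to $V_3$.
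- A non-neighbour $u\in V_0$ of $v$ would give the non-edge $ac$ and the path of non-edges $u,v,d,b$, an induced $K_2+P_4$ in $\bar G$.

Hence $v$ can be added to $V_2$, contradicting maximality.

Suppose instead that $v$ has a neighbour $d\in V_4$, so that it has neighbours in all four sets.

- A non-neighbour $a'\in V_1$ of $v$ would give the non-edge $bd$ and the path of non-edges $a,c,a',v$, an induced $K_2+P_4$ in $\bar G$. The same applies to $V_2,V_3,V_4$.
- A non-neighbour $u\in V_0$ of $v$ would give the non-edges $ac,bd,uv$, an induced $K_2+K_2+K_2$ in $\bar G$.

Hence $v$ can be added to $V_0$, again a contradiction.

*Step 2: the neighbours in $W$ of any component $Q$ of $G-W$ form a clique.* Otherwise there are a non-edge $ac$ in $W$ and a path $x_1,\dots,x_k$ in $Q$ with $x_1$ adjacent to $a$ and $x_k$ adjacent to $c$. Choose the non-edge and the path so that $k$ is minimal. Then $k\ge2$ by Step 1, and $a,x_1,\dots,x_k,c$ is an induced path. By symmetry let $a\in V_1$ and $c\in V_3$. Pick $b\in V_2$ and $d\in V_4$.

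Each of $b,d$ has a neighbour among the $x_i$, since otherwise it would close an induced cycle of length $k+3\geq5$. By minimality of $k$, applied to the non-edge $bd$, one of them is adjacent only to $x_1$ and the other only to $x_k$. Say $d$ is adjacent to $x_k$.

If $k\ge3$, then $a,x_1,\dots,x_k,d$ is an induced cycle of length at least five. If $k=2$, the non-edges on our six vertices form the cycle $a,c,x_1,d,b,x_2$. Both cases are excluded.

By Step 2, $G$ is obtained by gluing $G-Q$ to the subgraph induced by $Q$ and its neighbours. The latter omits a vertex of $W$, because $W$ is not a clique. Both graphs are smaller than $G$, and the induction is complete. ∎

### 6.2 Failure of Covariance Selection

#### 6.2.1 The Obstructions

Call a self-adjoint unitary $Z$ *balanced* if both of its eigenspaces are infinite-dimensional. Let $U_\pm$ be isometries from $H$ onto these eigenspaces. Put $Y=(U_++U_-)/\sqrt2$ and $Y'=(U_+-U_-)/\sqrt2$. These are isometries satisfying

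$$Y^*Y'=0,\qquad YY^*+Y'Y'^*=I,\qquad Z=YY'^*+Y'Y^*.\tag{7}$$

*Proof of Proposition 4.2.* It suffices to treat the obstructions themselves, since we can put $T_i=0$ at all other vertices. As $H^q\cong H$, we may let the $T_i$ map $H$ into $H^q$. Write $E_k:H\to H^q$ for the coordinate inclusions.

Given $T_i$ satisfying the first condition in (3), let $\mathcal N$ be the linear span of the operators $T_iZT_j^*$, where $(i,j)$ is an ordered non-edge and $Z$ is any operator on $H$. This space is closed under adjoints. It suffices to prove $I\in\mathcal N$, because the resulting $\delta$ can be replaced by $(\delta+\delta^*)/2$.

*The complement of $K_2+K_2+K_2$.* On $H^3$, the operators $Z_k=I-2E_kE_k^*$ are balanced, and $Z_1+Z_2+Z_3=I$. Assign to the $k$th non-edge the pair of isometries given by (7) for $Z_k$.

*The complements of $K_2+K_3$ and $K_2+P_4$.* On $H^3$, let $J=\sum_{k,l}E_kE_l^*$. The operator $Z=I-\frac23J$ is balanced, and

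$$I=2(J-I)+3Z.\tag{8}$$

Assign to $K_2$ the pair given by (7) for $Z$. Assign $E_1,E_2,E_3$ to $K_3$, or $E_1,E_2,E_3,E_1$ to the successive vertices of $P_4$. In both cases $Z$ and $J-I=\sum_{k\ne l}E_kE_l^*$ lie in $\mathcal N$.

*The cycles.* We first note that there are operators $A,B\gg0$ and $X_1,X_2$ on $H$ such that

$$I=(A^2X_1-X_1A^2)+(B^2X_2-X_2B^2).\tag{9}$$

Indeed, identify $H$ with $H^3$ and use (8). Take $A^2=\operatorname{diag}(I,2I,3I)$. Every matrix with zero diagonal, in particular $J-I$, is a commutator with $A^2$. Take $B^2=YY^*+2Y'Y'^*$, with $Y,Y'$ as in (7) for $Z$. Then $Z$ is the commutator of $B^2$ with $Y'Y^*-YY'^*$.

Now let $G=C_n$, $n\geq 5$, with vertices $1,\dots,n$ in cyclic order, and let $q=n-2$. Put $A_2=A$, $A_3=B$, and $A_k=I$ for $4\le k\le q$. Put $B_1=I$ and $B_k=-A_kB_{k-1}$. Define

$$T_1=E_1,\qquad T_k=E_{k-1}A_k+E_k\ \ (2\le k\le q),\qquad T_{q+1}=E_q,\qquad T_n=\sum_{k=1}^qE_kB_k .$$

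If $i+2\le j\le q+1$, then $T_i$ and $T_j$ occupy disjoint coordinates. If $2\le k\le q$, then $T_k^*T_n=A_kB_{k-1}+B_k=0$. These are all the non-edges.

Each $E_i$ is a combination of $T_1,\dots,T_i$ with operator coefficients on the right. Each $E_l$ is such a combination of $T_{l+1},\dots,T_{q+1}$. Hence $E_iZE_l^*\in\mathcal N$ for $i<l$, and by adjoints for all $i\neq l$.

Write $[Z]_k=E_kZE_k^*$, and let $\equiv$ denote congruence modulo $\mathcal N$. Discard the off-diagonal entries of $T_kZ(B_{k-1}^*)^{-1}T_n^*\in\mathcal N$. This gives the first of the relations

$$[A_kZ]_{k-1}\equiv[ZA_k]_k,\qquad[ZA_k]_{k-1}\equiv[A_kZ]_k\qquad(2\le k\le q),\tag{10}$$

valid for every $Z$. The second follows by taking adjoints. Using both, we obtain

$$[A_k^2Z]_{k-1}\equiv[A_kZA_k]_k\equiv[ZA_k^2]_{k-1},\qquad[ZA_k^2]_k\equiv[A_kZA_k]_{k-1}\equiv[A_k^2Z]_k .$$

Apply the first chain with $k=3$ and the second with $k=2$. By (9), $[I]_2\equiv0$. Taking $Z=A_k^{-1}$ in (10) gives $[I]_{k-1}\equiv[I]_k$ for every $k$. Hence $I=\sum_k[I]_k\in\mathcal N$.

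*The complements of $P_6$ and $C_6$.* Keep $T_1,\dots,T_4$ from the case $n=5$, and put

$$T_5=E_1-E_2A,\qquad T_6=E_1A+E_2-E_3B .$$

Then $T_2^*T_5=T_3^*T_6=T_5^*T_6=0$. So the orthogonality condition holds along the path $5,2,4,1,3,6$ and along the cycle that closes it. The non-edges $13,14,24$ put all off-diagonal entries in $\mathcal N$, as before. The operators $T_2ZT_5^*$ and $T_3ZT_6^*$ give (10) for $k=2,3$. The rest of the argument is unchanged. ∎

#### 6.2.2 Ill-Conditioning and Non-Existence

*Proof of Theorem 4.3.* Let $T=(T_1,\dots,T_p):H^p\to H$ and $\delta$ satisfy (3), so that $T\delta T^*=I$. Operators on $H$ act on $H^p$ coordinatewise.

*Step 1: a grading.* Choose a unit vector $h$ and an index $i_0$ with $T_{i_0}h\ne0$. Choose also an orthonormal basis $(e_l)_{l\geq0}$ of $H$. Put $F_0=\mathbb Rh$ and

$$F_{l+1}=F_l+\mathbb Re_l+\sum_i(T_iF_l+T_i^*F_l).$$

The union of these spaces is dense, and $\dim F_l\le(2p+2)^l$. Let $Q_l$ be the projection onto $F_l\ominus F_{l-1}$, with $F_{-1}=0$.

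We have $Q_kT_iQ_l=0$ for $|k-l|\ge2$. Thus $T_i=T_i^-+T_i^0+T_i^+$, where the three terms lower, preserve and raise the index $l$. Each has norm at most $\|T_i\|$. For $\lambda>1$, put

$$T^\lambda=\lambda^{-1}T^-+T^0+\lambda T^+ .$$

Fix $\lambda$ so close to $1$ that $T^\lambda\delta(T^\lambda)^*\succeq\frac12I$.

Let $\Pi$ be the projection onto $\ker T^\lambda$. The operator $(T^\lambda)^*$ is bounded below, so its range is $(\ker T^\lambda)^\perp$. For $z$ in this range, $\langle z,\delta z\rangle\ge\beta\|z\|^2$ with $\beta=(2\|T^\lambda\|^2)^{-1}$. For $x=y+z$ with $y=\Pi x$, and for $\eta>0$, it follows that

$$\langle x,(\Pi+\eta\delta)x\rangle\ge\big(1-\eta\|\delta\|-2\eta\|\delta\|^2/\beta\big)\|y\|^2+\tfrac12\eta\beta\|z\|^2 .$$

We can therefore fix $\eta,c>0$ such that

$$\Pi+\eta\delta\succeq cI.\tag{11}$$

*Step 2: finite matrices.* For $L\ge1$, let $P$ be the projection onto $F_L$, and set

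$$D=\sum_{l\ge0}\lambda^{L-l}Q_l,\qquad D'=DP,\qquad\Theta=I+(TD')^*(TD').$$

By (3), $\Theta_{\bar G}=0$. Since $\|D-D'\|\le1$, we have

$$\Theta\preceq\kappa\big(I+(TD)^*(TD)\big),\qquad\kappa=2+2\|T\|^2 .$$

Moreover $TD=DT^\lambda$, so $TD$ vanishes on $\ker T^\lambda$. Hence $\Theta^{-1}\succeq\kappa^{-1}\Pi$. By (11), the matrix $S=\Theta^{-1}+\kappa^{-1}\eta\delta$ satisfies

$$c\kappa^{-1}I\preceq S\preceq(1+\eta\|\delta\|)I.$$

These bounds do not depend on $L$.

Let $S_L$ and $\Sigma_L$ be the compressions of $S$ and $\Theta^{-1}$ to $F_L^p$. This subspace reduces $\Theta$, so $\Sigma_L$ is Markov. It differs from $S_L$ only at non-edges, and is thus the selection for $S_L$. Testing against $h$ in coordinate $i_0$ gives

$$\|\Sigma_L^{-1}\|\ge\lambda^{2L}\|T_{i_0}h\|^2\ge\|T_{i_0}h\|^2\,m^{\alpha},\qquad m=\dim F_L,\quad\alpha=\frac{2\log\lambda}{\log(2p+2)} .$$

Since $m\to\infty$ as $L\to\infty$, the first part follows.

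*Step 3: a direct sum.* Take each $H_i$ to be $\bigoplus_{L\geq1}F_L\cong H$, and let $S=\bigoplus_LS_L\gg0$. Suppose that $\Sigma$ is a selection for $S$.

Let $P_L$ be the projection onto the $L$th summand in every coordinate, and put $O=I-2P_L$. This unitary is block diagonal and commutes with $S$, so $O\Sigma O$ is also a selection. It differs from $\Sigma$ by an operator of finite rank. By Lemma 6.5 below, $O\Sigma O=\Sigma$.

Hence the $L$th summand reduces $\Sigma$. The restriction of $\Sigma$ to it is a selection for $S_L$, and so equals $\Sigma_L$. This gives $\|\Sigma^{-1}\|\ge\sup_L\|\Sigma_L^{-1}\|=\infty$, a contradiction. ∎

**Lemma 6.5.** *For any graph, two selections for the same $S$ that differ by a Hilbert–Schmidt operator are equal.*

*Proof.* The difference $\delta=\Sigma-\Sigma'$ is supported on the non-edges. By (4), $\Theta'\delta\Theta$ vanishes there. Therefore

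$$0=\operatorname{tr}(\delta\Theta'\delta\Theta)=\|\Theta'^{1/2}\delta\Theta^{1/2}\|_{\mathrm{HS}}^2 ,$$

and $\delta=0$. ∎

#### 6.2.3 Non-Uniqueness

*Proof of Theorem 4.4.* Put $s=\sqrt{76}$ and consider

$$M=\begin{pmatrix}x&s&s\\ s&y&4\\ s&4&y\end{pmatrix},\qquad(x,y)=(17,5)\ \text{ or }\ (16,6).$$

Both matrices are positive definite, since $y>4$ and $x(y+4)>152=2s^2$. Both have $x+y=22$. Both satisfy $y^2-16=xy-76$, so their diagonal cofactors are equal and $M^{-1}$ has constant diagonal.

For $r=1,2,3$, let $M^{(r)}$ be obtained from $M$ by permuting rows and columns so that $x$ is in position $(r,r)$. Let $\mathcal K_1,\mathcal K_2,\mathcal K_3$ be copies of $H^3$. Define $\Sigma$ on $\mathcal K_1\oplus\mathcal K_2\oplus\mathcal K_3$ by

$$\Sigma_{kl}=\operatorname{diag}\big(M^{(1)}_{kl}I,\ M^{(2)}_{kl}I,\ M^{(3)}_{kl}I\big).$$

It is unitarily equivalent to $\bigoplus_rM^{(r)}\otimes I$, so $\Sigma\gg0$. For $k\ne l$, the block $\Sigma_{kl}$ is the same for both choices of $(x,y)$. The diagonal blocks of $\Sigma^{-1}$ are multiples of the identity. Finally,

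$$\Sigma_{kk}=11\,I+\tfrac12(y-x)Z_k,\qquad Z_k=I-2E_kE_k^* .$$

Split each $\mathcal K_k$ into the ranges of the two isometries given by (7) for $Z_k$. Regard the six resulting spaces as the vertices of the octahedron, with the two halves of each $\mathcal K_k$ non-adjacent.

Since $(\Sigma^{-1})_{kk}$ is scalar, $\Sigma$ is Markov. Since $Z_k$ is off-diagonal for the splitting, all six diagonal entries of $\Sigma$ equal $11\,I$. Thus $\Sigma_G$ is the same for both choices. The entries at the non-edges are $-6I$ for one choice and $-5I$ for the other. ∎

### 6.3 Gaussian Processes

#### 6.3.1 Continuous Covariances

*Proof of Corollary 5.1.* Covariances that agree with $K$ on $\Omega$ define the same spaces $H_i$, up to the natural isometries, and the same matrix $R_G$. Conversely, if $\Sigma\gg0$ and $\Sigma_G=R_G$, then $(u,v)\mapsto\langle X_u,\Sigma X_v\rangle$ is such a covariance, with correlation operator matrix $\Sigma$. Here $X_u$ is placed in coordinate $i$ when $u\in U_i$. By Section 2.3, selections for $K$ correspond bijectively to selections for $R$. The first claim now follows from Theorem 3.3.

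For the other claims, normalize the examples of Theorems 4.3 and 4.4 to have identity diagonal, and call the result $R$. Let $(e_{ik})_{k\geq1}$ be an orthonormal basis of $H_i$. For $u$ in the $i$th interval, put

$$\varphi(u)=\sum_{k\ge1}k^{-1}\sin(k\pi pu)\,e_{ik}.$$

The map $\varphi$ vanishes at the endpoints of the intervals and is continuous on $[0,1]$. By uniqueness of sine series, its values on the $i$th interval span a dense subspace of $H_i$. Hence $K(u,v)=\langle\varphi(u),R\varphi(v)\rangle$ is a continuous covariance with correlation operator matrix $R$. Its selections are the continuous kernels $\langle\varphi(u),\Sigma\varphi(v)\rangle$, where $\Sigma$ is a selection for $R$. ∎

#### 6.3.2 Compact Correlations

*Proof of Theorem 5.2.*

*Step 1: compactness.* Let $\Sigma$ be any selection and $\Theta=\Sigma^{-1}$. We have

$$I=(\Theta\Sigma)_{ii}=\Theta_{ii}+\sum_{j:\ ij\text{ an edge}}\Theta_{ij}S_{ji},$$

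so $\Theta_{ii}-I$ is compact. With $r=V\setminus\{i\}$, it follows that $\Sigma_{ir}\Sigma_{rr}^{-1}\Sigma_{ri}=I-\Theta_{ii}^{-1}$ is compact. Hence $\Sigma_{ri}$ is compact for every $i$. Thus $\Sigma-I$ and $\Theta-I$ are compact.

*Step 2: uniqueness.* Let $\Sigma,\Sigma'$ be selections and $\delta=\Sigma-\Sigma'$. By Step 1, their inverses equal $I+E$ and $I+E'$ up to operators of finite rank, with $\|E\|$ and $\|E'\|$ as small as we wish. Put

$$\mathcal EZ=(E'Z+ZE+E'ZE)_{\bar G}.$$

By (4), $\delta+\mathcal E\delta$ has finite rank. For small $E,E'$, the map $\mathcal E$ is a strict contraction in both the operator norm and the Hilbert–Schmidt norm. The Neumann series for $(1+\mathcal E)^{-1}$ therefore shows that $\delta$ is Hilbert–Schmidt. By Lemma 6.5, $\delta=0$.

*Step 3: a reference model.* On self-adjoint matrices with $\Theta=\Theta_G$, the map $\Theta\mapsto(\Theta^{-1})_G$ has derivative $-\mathrm{id}$ at $I$. By the inverse function theorem, every self-adjoint $M=M_G$ close enough to $I$ equals $\Sigma^0_G$ for some Markov $\Sigma^0$.

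Let $P_k$ be block-diagonal projections of finite rank increasing to $I$. Since $S_G-I$ is compact, we may take

$$M=I+(I-P_k)(S_G-I)(I-P_k)$$

with $k$ large. Then $S_G-\Sigma^0_G$ has finite rank. By Step 1, $\Sigma^0-I$ is compact.

The matrices $P_lSP_l+I-P_l$ are bounded below uniformly in $l$, and their $G$-parts converge to $S_G$ in norm. For large $l$, replacing the $G$-part by $S_G$ gives a matrix $S'\gg0$ with $S'_G=S_G$ and $S'-I$ compact. Now approximate $(S'-\Sigma^0)_{\bar G}$ in norm by a self-adjoint finite-rank matrix supported on the non-edges. This yields $S''\gg0$ such that $S''_G=S_G$ and $S''-\Sigma^0$ has finite rank.

*Step 4: existence.* Let $\Theta^0=(\Sigma^0)^{-1}$. Consider all $\Sigma\gg0$ such that $\Sigma_G=S_G$ and

$$Y=(\Theta^0)^{1/2}(\Sigma-\Sigma^0)(\Theta^0)^{1/2}$$

is Hilbert–Schmidt. This set is nonempty by Step 3. On it, define

$$\Phi(Y)=-\log{\det}_2(I+Y)=\sum_k\big(\mu_k-\log(1+\mu_k)\big),$$

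where the $\mu_k$ are the eigenvalues of $Y$. The function $\Phi$ is continuous in the Hilbert–Schmidt norm, and its derivative in a direction $Z$ is $\operatorname{tr}[(I-(I+Y)^{-1})Z]$ (see Simon 2005, Chapter 9). It is convex, being the limit of the convex functions $\Phi(P_kYP_k)$.

On a sublevel set of $\Phi$, the $\mu_k$ lie in a fixed compact subinterval of $(-1,\infty)$. On that interval, $\mu-\log(1+\mu)\ge c\mu^2$ for some $c>0$. Sublevel sets are therefore bounded, closed and convex in the Hilbert–Schmidt space, and hence weakly compact. So a minimizer $\Sigma\gg0$ exists.

At the minimizer, $\operatorname{tr}[(\Theta^0-\Sigma^{-1})\delta]=0$ for every self-adjoint Hilbert–Schmidt $\delta=\delta_{\bar G}$. Hence $(\Sigma^{-1})_{\bar G}=\Theta^0_{\bar G}=0$, and $\Sigma$ is a selection. ∎
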